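\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{When positively oriented flag matroids are realizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets of ranks for which every positively oriented flag matroid on $[n]$ is realizable: the ranks lying between $2$ and $n-2$ must be consecutive. This answers a question of Boretsky, Eur, and Williams. When the ranks jump by at most two, we characterize the realizable ones by an explicit count and realize them over $\Q$. The proof also shows that the matroid strata of the nonnegative one-loop Grassmannian are cells.
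\end{abstract}

\maketitle

\section{Introduction}

\emph{Oriented matroids} abstract the signs of the maximal minors of a real matrix. By Mn\"ev's universality theorem, deciding which of them come from a matrix is as hard as solving arbitrary polynomial equations and inequalities over $\R$; see \cite[Chapter 8]{OM}. This difficulty disappears when all the signs are nonnegative, as da Silva conjectured in 1987 \cite{daS}. The matroids that arise are Postnikov's \emph{positroids} \cite{Pos}.

\begin{theorem}[Ardila, Rinc\'on, Williams \cite{ARW17}]\label{thm:ARW}
Every positively oriented matroid is realizable over $\Q$.
\end{theorem}

\emph{Oriented flag matroids} do for a chain of subspaces of $\R^n$ what oriented matroids do for a single subspace. Theorem \ref{thm:ARW} was extended to valuated matroids in \cite{ALS,SW} and to complete flags in \cite{Bor,JLLO}. Boretsky, Eur, and Williams \cite[Corollary 1.5]{BEW} then proved that positively oriented flag matroids of \emph{consecutive} ranks are realizable, and asked whether this hypothesis is needed.

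\begin{question}[{\cite[Question 1.6]{BEW}}]\label{q}
If two positroids, with their positive orientations, form an oriented flag matroid, is that flag matroid realizable?
\end{question}

Olarte \cite{Ola} proved that the answer is yes in ranks $(1,n-1)$, and conjectured that it is always yes, even for valuated flag matroids. We show that the answer is no, already in ranks $(2,4)$ on six elements, and we find the exact range in which Theorem \ref{thm:ARW} holds for flags.

\begin{theorem}\label{thm:ranks}
Let $\emptyset\ne K\subseteq[n-1]$. If $K\cap[2,n-2]$ is an interval, possibly empty, then every positively oriented flag matroid on $[n]$ with set of ranks $K$ is realizable over $\Q$. Otherwise there is one whose underlying flag matroid is not realizable over any field.
\end{theorem}

The first half of this statement is a small step from \cite{BEW}. Our main work is a realizability theorem for ranks that are not consecutive. Consider a positively oriented flag matroid of ranks $(k,k+2)$, and let $f$ and $g$ be the bounded affine permutations of its two positroids. For each integer $a$, the set
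\[
Q_a=\{g(c): c\le a\}\setminus\{f(c):c<a\}
\]
has three elements and contains $f(a)$ and $g(a)$. Let $h$ count the $a\in[n]$ with $f(a)\ne\min Q_a$, and let $\ell$ count those with $g(a)\ne\max Q_a$. We call the pair \emph{balanced} if
\begin{equation}\label{eq:bal}
\text{either}\quad h\le k \text{ and } \ell\le n-k-2,\qquad\text{or}\quad h=k+1\text{ and }\ell=n-k-1.
\end{equation}

\begin{theorem}\label{thm:main}
Let $(M_1,\dots,M_m)$ be a positively oriented flag matroid on $[n]$ whose successive ranks in $[2,n-2]$ differ by at most two. It is realizable if and only if every pair $(M_i,M_{i+1})$ of rank difference two is balanced. In that case it is realizable over $\Q$.
\end{theorem}

This contains Theorem \ref{thm:ARW}, which we use, and the unvaluated realizability theorems of \cite{BEW,Ola}, which we do not use. The global count in \eqref{eq:bal} cannot be replaced by a finite list of excluded minors (Theorem \ref{thm:minors}).

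The flags $V\subset W$ of dimensions $(k,k+2)$ with nonnegative Pl\"ucker coordinates form the \emph{nonnegative one-loop Grassmannian}, which underlies the one-loop amplituhedron. Bai, He, and Lam \cite{BHL} studied it in detail for $k=1$, and Bloch and Karp \cite{BK1} proposed studying the matroid decomposition of spaces of this kind. We obtain the analogue of Postnikov's theorem that positroid strata are cells.

\begin{theorem}\label{thm:cells}
The nonempty matroid strata of the nonnegative one-loop Grassmannian are indexed by the balanced pairs, and each is homeomorphic to an open ball.
\end{theorem}

Our proof removes bridges from two positroids at once. Bridge removal for one positroid comes from \cite{ABC,Lam,Pos}, and bridges were used to build one-loop cells in \cite{BHL}. Comparing two Grassmann necklaces is familiar in rank difference one \cite{BEW,CFGSZ,RY}. We do not obtain a criterion for individual flags with larger jumps in rank; see Question \ref{q:open}.

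Sections \ref{sec:pos} and \ref{sec:flags} review positroids and oriented flag matroids, and give the six-element example. Section \ref{sec:bal} develops the combinatorics of balanced pairs, and Section \ref{sec:real} proves that they are exactly the realizable ones. We deduce Theorems \ref{thm:ranks} and \ref{thm:main} in Section \ref{sec:ranks} and construct the excluded minors in Section \ref{sec:minors}.

\section{Positroids}\label{sec:pos}

The facts in this section come from \cite{Pos,KLS,Lam}. We write $[a,b]$ for an interval of integers, and we read integers modulo $n$ when they denote elements of a matroid on $[n]$.

\begin{definition}
A subspace $V\subseteq\R^n$ is \emph{nonnegative} if it is the row space of a full-rank matrix whose maximal minors $\Delta_I$ are all nonnegative. Its matroid is then a \emph{positroid}. A \emph{bounded affine permutation} of rank $k$ is a bijection $f:\Z\to\Z$ with $f(a+n)=f(a)+n$ and $a\le f(a)\le a+n$ for all $a$, and with $\sum_{a=1}^n(f(a)-a)=kn$.
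\end{definition}

Positroids of rank $k$ on $[n]$ correspond bijectively to bounded affine permutations of rank $k$, by the rule
\[
f(a)=\min\{b\ge a: a\in\cl[a+1,b]\}.
\]
Thus $a$ is a loop if $f(a)=a$, and a coloop if $f(a)=a+n$. The \emph{Grassmann necklace} consists of the sets
\[
I_a=\{b\in[a,a+n-1]: b\notin\cl[a,b-1]\}.
\]
The set $I_a$ is the lexicographically first basis in the order $a<\dots<a+n-1$, and
\begin{equation}\label{eq:F}
F_a:=\{f(c):c<a\}=\{b:b<a\}\cup I_a.
\end{equation}
We write $S_f$ for the set of nonnegative subspaces whose positroid has permutation $f$. It always contains rational points.

We use two symmetries. The \emph{rotation}
\[
(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,(-1)^{k-1}x_1)
\]
maps $S_f$ onto the cell of $a\mapsto f(a+1)-1$. It depends only on the parity of $k$. The \emph{duality}
\[
V\mapsto V^\vee=\Big\{y:\sum_i(-1)^ix_iy_{n+1-i}=0\text{ for all }x\in V\Big\}
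\]
is an inclusion-reversing involution. It dualizes the positroid and reverses its ground set, so it maps $S_f$ onto $S_{f^\vee}$, where $f^\vee(a)=n+1-f(1-a)$.

Let $s:\Z\to\Z$ exchange $1+jn$ and $2+jn$ for all $j$, and let $E(t)$ be the linear map $x\mapsto(x_1,x_2+tx_1,x_3,\dots,x_n)$. We say that $f$ \emph{has a bridge} if $2\le f(1)<f(2)\le n+1$.

\begin{proposition}[{\cite[Section 7.4]{Lam}}]\label{prop:lam}
If $f$ has a bridge, there is a function $\tau:S_f\to\R_{>0}$, a ratio of two Pl\"ucker coordinates, such that $E(-\tau(V))V\in S_{fs}$ for all $V\in S_f$.
\end{proposition}

If $f(1)<f(2)$ but $f$ has no bridge, then $1$ is a loop or $2$ is a coloop. In that case $E(t)$ fixes every $V\in S_f$, and we put $\tau(V)=\infty$.

\begin{lemma}\label{lem:bridge}
Suppose that $f(1)<f(2)$. Then $E(t)V\in S_f$ for all $V\in S_f$ and $t>-\tau(V)$. If $f$ has a bridge, then $E(t)\tilde V\in S_f$ and $\tau(E(t)\tilde V)=t$ for all $\tilde V\in S_{fs}$ and $t>0$.
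\end{lemma}

\begin{proof}
We may assume that $f$ has a bridge. The map $E(t)$ adds $t\Delta_{(I-2)\cup1}$ to $\Delta_I$ when $2\in I$ and $1\notin I$, and fixes the other minors. For $t>0$ it therefore preserves nonnegativity, and the new positroid depends only on the old one. By Proposition \ref{prop:lam}, it maps $S_{fs}$ into $S_f$. Since $E(t)E(t')=E(t+t')$ and $S_f\cap S_{fs}=\emptyset$, the remaining claims follow.
\end{proof}

\section{Oriented flag matroids and positively oriented flag matroids}\label{sec:flags}

We refer to \cite{OM} for oriented matroids. As in \cite{BEW}, a \emph{positively oriented matroid} is one with a chirotope $\chi$ that is nonnegative on increasing tuples. By Theorem \ref{thm:ARW}, these correspond exactly to positroids, and we identify the two notions.

Let $M$ and $M'$ be oriented matroids on $[n]$ with chirotopes $\chi,\chi'$ and ranks $r<r'$. Given sets $S,T\subseteq[n]$ with $|S|=r-1$ and $|T|=r'+1$, consider the signs
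\begin{equation}\label{eq:inc}
(-1)^{|S\cap[1,j-1]|+|T\cap[1,j-1]|}\,\chi(S\cup j)\,\chi'(T-j),\qquad j\in T\setminus S.
\end{equation}

\begin{definition}
We say that $M$ is a \emph{quotient} of $M'$ if, for all $S$ and $T$, the signs \eqref{eq:inc} either all vanish or include both $+$ and $-$. An \emph{oriented flag matroid} is a sequence $(M_1,\dots,M_m)$ of increasing ranks in which each term is a quotient of the later ones. It is \emph{positively oriented} if each $M_i$ is. A \emph{realization} is a chain $V_1\subset\dots\subset V_m$ of subspaces of $\R^n$ in which $V_i$ has oriented matroid $M_i$.
\end{definition}

The condition on \eqref{eq:inc} says that the signed cocircuits of $M$ are orthogonal to the signed circuits of $M'$. Equivalently, every covector of $M$ is a covector of $M'$; equivalently, every vector of $M'$ is a vector of $M$ \cite[Section 7.7]{OM}. So the quotient relation is transitive, it is preserved by direct sums, and it holds for the oriented matroids of nested subspaces. It implies $\cl_{M'}(X)\subseteq\cl_M(X)$ for all $X$. In the terminology of \cite{BEW}, the realizable positively oriented flag matroids are the \emph{flag positroids}.

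\begin{example}\label{ex:vamos}
Call $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ the \emph{blocks} of $[6]$. Let $M$ be the rank two positroid whose parallel classes are the blocks. Let $M'$ be the dual of the rank two positroid with parallel classes $12,3,4,56$. Then $M'$ is a rank four positroid with circuits $1234$, $3456$, $12356$, $12456$.

Every cocircuit of $M$ contains two blocks, and so does every circuit of $M'$. Hence any two of them share a block. On that block the signed cocircuit is constant and the signed circuit changes sign. Thus $(M,M')$ is a positively oriented flag matroid.

Suppose that its underlying flag matroid is realizable over some field. Then there are vectors $w_1,\dots,w_6$ representing $M'$ and a two-dimensional subspace $L$ such that their images modulo $L$ represent $M$. Each plane $H_i=\langle w_{2i-1},w_{2i}\rangle$ meets $L$ in a line. The space $H_1+H_2$ has dimension three and its image has dimension two, so it also meets $L$ in a line. Hence $H_1\cap L=H_2\cap L$, and likewise $H_2\cap L=H_3\cap L$. So $H_1\cap H_3\neq0$, although $1256$ is a basis of $M'$. This contradiction answers Question \ref{q}.

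The obstruction is a classical one: $M$ and $M'$ are obtained from the V\'amos matroid \cite{Oxley} by contracting and by deleting a pair of elements. The point is that it is compatible with positivity.
\end{example}

\section{Balanced pairs}\label{sec:bal}

In this section and the next, $f$ and $g$ are bounded affine permutations of ranks $k$ and $k+2$, where $0\le k\le n-2$. We write $I_a,F_a$ for the sets in \eqref{eq:F}, and $J_a,G_a$ for the corresponding sets of $g$.

Call $(f,g)$ \emph{nested} if $F_a\subseteq G_a$ and $f(a)\le g(a)$ for all $a$. In that case
\[
P_a:=G_a\setminus F_a=J_a\setminus I_a=\{p_a<q_a\}\subseteq[a,a+n-1],
\]
and the set $Q_a=G_{a+1}\setminus F_a$ satisfies
\begin{equation}\label{eq:Q}
Q_a=P_a\sqcup\{g(a)\}=P_{a+1}\sqcup\{f(a)\}.
\end{equation}
One may picture $P_a$ as two tokens. At time $a$, either nothing happens, or the token at $f(a)$ jumps forward to $g(a)$. In particular $p_a$ and $q_a$ are weakly increasing in $a$.

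\begin{definition}
Let $(f,g)$ be nested. An index $a$ is
\begin{itemize}
\item \emph{high} if $f(a)\neq\min Q_a$, or equivalently $f(a)>p_a$;
\item \emph{low} if $g(a)\ne\max Q_a$, or equivalently $g(a)<q_a$;
\item \emph{crossing} if it is neither high nor low.
\end{itemize}
We call this the \emph{type} of $a$. A pair of bounded affine permutations is \emph{admissible} if it is nested and no index is both high and low. It is \emph{balanced} if it is admissible and the numbers $h$ and $\ell$ of high and low indices in $[n]$ satisfy \eqref{eq:bal}.
\end{definition}

An admissible pair has $n-h-\ell$ crossing indices in $[n]$. So a balanced pair with $h\ge k+1$ or $\ell\ge n-k-1$ has none.

These notions are invariant under rotation. The \emph{dual} of $(f,g)$ is $(g^\vee,f^\vee)$, of ranks $(n-k-2,n-k)$. It is nested when $(f,g)$ is, and its three-element sets are $n+1-Q_{1-a}$. Hence duality exchanges high and low indices, and it preserves admissibility and balance.

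\begin{example}
In Example \ref{ex:vamos}, the values of $f$ on $[6]$ are $2,5,4,7,6,9$ and those of $g$ are $4,7,6,8,9,11$. The sets $Q_1,\dots,Q_6$ are
\[
\{2,4,5\},\ \{4,5,7\},\ \{4,6,7\},\ \{6,7,8\},\ \{6,8,9\},\ \{8,9,11\}.
\]
The indices $2,4,6$ are high and $1,3$ are low. So $(h,\ell)=(3,2)$, and the pair is not balanced.
\end{example}

\begin{proposition}\label{prop:adm}
The permutations of a positively oriented flag matroid of ranks $(k,k+2)$ form an admissible pair.
\end{proposition}

\begin{proof}
The inclusion $\cl_{M'}(X)\subseteq\cl_M(X)$ gives $I_a\subseteq J_a$ and $f(a)\le g(a)$. Suppose that some index is both high and low. Rotation acts on both oriented matroids by the same relabeling and reorientation, so we may assume that this index is $1$. By \eqref{eq:Q}, we have $f(1)=g(1)=b$ with $p_1<b<q_1\le n$. Also $1\in I_1$, because $f(1)>1$.

Put $S=I_1-1$ and $T=J_1\cup b$. Then $S\subset T$ and $T\setminus S=\{1<p_1<b<q_1\}$, so the powers of $-1$ in \eqref{eq:inc} alternate. The terms for $j=1$ and $j=b$ involve the bases $I_1,J_2$ and $I_2,J_1$. They are nonzero and have the same sign. The other two terms vanish, since $S\cup p_1$ lexicographically precedes $I_2=S\cup b$, and $T-q_1$ lexicographically precedes $J_1=T-b$. This contradicts the definition of a quotient.
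\end{proof}

Loops and coloops restrict the counts severely.

\begin{lemma}\label{lem:count}
Let $(f,g)$ be admissible.
\begin{enumerate}
\item[(a)] Suppose that $f(1)=1<g(1)$, that $2$ is high, and that $f(2)\le n+1$. Then $h\ge k+1$. If $(f,g)$ is balanced, then $g(2)=n+2$.
\item[(b)] Suppose that $f(2)<g(2)=n+2$, that $1$ is low, and that $g(1)\ge2$. Then $\ell\ge n-k-1$. If $(f,g)$ is balanced, then $f(1)=1$.
\item[(c)] If $f(1)=1$ and $g(1)=n+1$, then $(f,g)$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two consequences of $f(1)=1<g(1)$. This hypothesis gives $p_{n+1}=n+1$, so $p_c\le n+1$ for all $c\le n$. By \eqref{eq:F}, the set
\[
A=\{c\le n:f(c)>n+1\}\subseteq[2,n]
\]
has $k$ elements, and they are all high. Thus $h\ge k$.

Next, $q_{n+1}>n+1$. So if $q_d\le n+1$, there is $c\in[d,n]$ with $q_c\le n+1<q_{c+1}$. By \eqref{eq:Q}, we have $g(c)=q_{c+1}$ and $f(c)\in P_c$. Hence $c$ is not low and $c\notin A$.

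(a) The index $2$ is high and lies outside $A$, so $h\ge k+1$. If the pair is balanced, then it has no crossing index, and the high indices in $[n]$ are exactly $A\cup\{2\}$. If also $g(2)\le n+1$, then $q_3\le n+1$. The index $c$ found above for $d=3$ is then high and lies outside $A\cup\{2\}$, a contradiction.

(b) This is (a) for the dual pair, after a rotation.

(c) The index $1$ is crossing and $q_2=n+1$. The index $c$ found above for $d=2$ has $q_c=n+1\neq f(c)$. So $f(c)=p_c$, and $c$ is crossing too. Thus $h+\ell\le n-2$. We have shown that $h\ge k$, and dually $\ell\ge n-k-2$. Both are therefore equalities.
\end{proof}

\section{A pair of positroids is realizable exactly when it is balanced}\label{sec:real}

Let
\[
S_{f,g}=\{(V,W)\in S_f\times S_g:V\subset W\}.
\]
These sets are the matroid strata of the nonnegative one-loop Grassmannian. Call $(f,g)$ \emph{good} if $S_{f,g}$ is homeomorphic to an open ball, and its projections to $S_f$ and $S_g$ are surjective on real points and on rational points. The following result contains Theorem \ref{thm:cells}.

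\begin{theorem}\label{thm:pair}
If $(f,g)$ is balanced, then it is good. Otherwise $S_{f,g}$ is empty.
\end{theorem}

By Proposition \ref{prop:adm}, the set $S_{f,g}$ is empty unless $(f,g)$ is admissible. This lets us control the removal of a bridge from both subspaces.

\begin{lemma}\label{lem:two}
Suppose that $f(1)<f(2)$ and $g(1)<g(2)$, and that $f$ or $g$ has a bridge. Consider the three pairs $(fs,g)$, $(f,gs)$, $(fs,gs)$.
\begin{enumerate}
\item[(a)] If none of them is admissible, then $S_{f,g}$ is empty.
\item[(b)] Suppose that exactly one is admissible, and that it has the form $(\tilde f,gs)$. Then $S_{f,g}\cong S_{\tilde f,gs}\times\R_{>0}$, and $(f,g)$ is good if $(\tilde f,gs)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(V,W)\in S_{f,g}$ and $t=\min(\tau(V),\tau(W))<\infty$. By Proposition \ref{prop:lam} and Lemma \ref{lem:bridge}, the flag $(E(-t)V,E(-t)W)$ lies in the stratum of one of the three pairs. That pair is admissible, which proves (a).

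In (b), a permutation that is multiplied by $s$ stays bounded, so it has a bridge. By Lemma \ref{lem:bridge}, the map $(\tilde V,\tilde W,t)\mapsto(E(t)\tilde V,E(t)\tilde W)$ sends $S_{\tilde f,gs}\times\R_{>0}$ into $S_{f,g}$. It is onto by the first paragraph. It has a continuous inverse, since $t=\tau(W)$.

Now assume that $(\tilde f,gs)$ is good. Given $W\in S_g$, put $t=\tau(W)$, complete $E(-t)W$ to a flag in $S_{\tilde f,gs}$, and apply $E(t)$. Given $V\in S_f$, do the same with $t=\tau(V)$ if $\tilde f=fs$, and with any rational $t\in(0,\tau(V))$ if $\tilde f=f$. Each step preserves rationality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
We may assume that $(f,g)$ is admissible. The statement is invariant under rotation and duality. We use induction on $n$.

\smallskip
\noindent\emph{The uniform pair.} Suppose that every index is crossing; this includes the case $n=2$. Then $f(a)=p_a<p_{a+1}$ and $g(a)=q_{a+1}>q_a$ for all $a$. So $f$ and $g$ are increasing, which forces $f(a)=a+k$ and $g(a)=a+k+2$. This pair is balanced, as $h=\ell=0$. The stratum $S_{f,g}$ consists of the flags with all Pl\"ucker coordinates positive, and it is homeomorphic to an open ball by \cite[Corollary 6.16]{BK2}.

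If $V\neq\R^n$ has positive Pl\"ucker coordinates, then so does the span of $V$ and $(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$ for small rational $\varepsilon>0$, by expansion along the new row. Applying this twice shows that the projection to $S_f$ is onto, also on rational points. Duality handles the projection to $S_g$.

\smallskip
\noindent\emph{Common loops and coloops.} If $f(a)=g(a)=a$, then $a$ is low, and no translate of $a$ by a multiple of $n$ lies in $Q_c$ for $c\not\equiv a \pmod n$. Deleting $a$ therefore lowers $n$ and $\ell$ by one and leaves $k$, $h$, and the strata unchanged. So the theorem holds by induction. Common coloops are handled by duality.

\smallskip
\noindent\emph{Shortening a low index.} By duality, it remains to treat pairs that have a low index. For these we use a second induction on
\[
\mu=\min\{g(a)-a: a\text{ is low}\}.
\]
We may assume that there is no common loop or coloop, and that the minimum is attained at $a=1$. Put $b=g(1)\ge2$, $y=g(2)$, $p=p_1$, and $q=q_1$.

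Since $1$ is low and not high, there are two possibilities:
\begin{equation}\label{eq:two}
\begin{aligned}
&f(1)=b<p \quad\text{and}\quad P_2=\{p,q\},\qquad\text{or}\\
&f(1)=p<b<q\quad\text{and}\quad P_2=\{b,q\}.
\end{aligned}
\end{equation}
We have $y>b$. This follows from the minimality of $\mu$ if $2$ is low, and from $y>q_2=q$ otherwise. Since $f(2)\in P_2\cup\{y\}$, we get $f(2)\ge b$, and hence $f(2)>f(1)$. Also $f(2)\le n+1$, as $2$ is not a common coloop.

We now examine the three pairs of Lemma \ref{lem:two}. They differ from $(f,g)$, modulo $n$, only in the sets $F_2,G_2$ and the values at $1,2$. So only the indices $1$ and $2$ need checking. Tildes refer to the new pair.

\begin{itemize}
\item \emph{The pair $(fs,g)$ is never admissible.} If $f(2)>b$, then $\tilde f(1)>g(1)$. If $f(2)=b$, then $\tilde f(1)=g(1)=b$ is the middle element of $\tilde Q_1=\{p,b,q\}$, so $1$ is both high and low.

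\item \emph{The pair $(f,gs)$ is admissible exactly when $f(2)=b$ and $y\le n+1$.} These conditions are needed for $f(2)\le\tilde g(2)$ and for boundedness. Suppose that they hold. Then we are in the second line of \eqref{eq:two}, and $Q_2=\{b,q,y\}$ with values $(f(2),g(2))=(b,y)$. The new pair has $\tilde Q_1=\{p,q,y\}$ with values $(p,y)$, and $\tilde Q_2=\{b,q,y\}$ with values $(b,b)$.

\item \emph{The pair $(fs,gs)$ is admissible exactly when $f(2)>b$, $f(1)>1$, and $y\le n+1$.} The last two conditions are needed for boundedness. If $f(2)=b$, then $\tilde f(1)=\tilde g(2)$, so $\tilde F_2\not\subseteq\tilde G_2$.

Suppose that all three conditions hold. In the first line of \eqref{eq:two}, we get $\tilde Q_1=Q_2$ with values $(f(2),y)$, and $\tilde Q_2=P_3\cup\{b\}$ with values $(b,b)$, where $b<p\le p_3$. In the second line, $2$ is high and hence not low, so $y>q$ and $f(2)\in\{q,y\}$. Then $\tilde Q_1=\{p,q,y\}$ with values $(f(2),y)$, and $\tilde Q_2=\{p,b,z\}$ with values $(p,b)$, for some $z\ge q$.
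\end{itemize}
In each admissible case, the displayed sets show that the indices $1$ and $2$ have exchanged types. So $h$ and $\ell$ are unchanged. Moreover $2$ is low with $\tilde g(2)=b$, so $\mu$ has decreased. There are now four cases.

\smallskip
\noindent\emph{Case 1: $y\le n+1$, and $f(2)=b$ or $f(1)>1$.} Exactly one of the three pairs is admissible. It has the form $(\tilde f,gs)$, and it is balanced if and only if $(f,g)$ is. We conclude by Lemma \ref{lem:two}(b) and induction.

\smallskip
\noindent\emph{Case 2: $y\le n+1$, $f(2)>b$, and $f(1)=1$.} None of the three pairs is admissible and $g$ has a bridge, so $S_{f,g}$ is empty. Since $f(2)>b=p_2$, the index $2$ is high. By Lemma \ref{lem:count}(a), the pair is not balanced.

\smallskip
\noindent\emph{Case 3: $y=n+2$ and $f(1)>1$.} None of the three pairs is admissible and $f$ has a bridge, so $S_{f,g}$ is empty. By Lemma \ref{lem:count}(b), the pair is not balanced.

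\smallskip
\noindent\emph{Case 4: $y=n+2$ and $f(1)=1$.} Here $1$ is a loop of the first positroid and $2$ is a coloop of the second. The map $x\mapsto(x_2,-x_1,x_3,\dots,x_n)$ exchanges the labels $1$ and $2$. It changes the sign of $\Delta_I$ only when $1\in I$ and $2\notin I$, and such an $I$ is a basis of neither positroid. So it moves the loop and the coloop past their neighbors, and it identifies $S_f$, $S_g$, $S_{f,g}$ with $S_{\tilde f}$, $S_{\tilde g}$, $S_{\tilde f,\tilde g}$, where
\[
\tilde f=sfs,\qquad\tilde g=sgs.
\]
By Lemma \ref{lem:count}(b), we have $\ell\ge n-k-1$. Also $Q_2=\{b,q,n+2\}$, so $f(2)$ is $b$ or $q$.

If $f(2)=b$, then $2$ is crossing, so $(f,g)$ is not balanced. In this case $\tilde f(1)=\tilde g(2)$, so $(\tilde f,\tilde g)$ is not nested and $S_{f,g}$ is empty.

If $f(2)=q$, then $2$ is high, and $h\ge k+1$ by Lemma \ref{lem:count}(a). Hence $(h,\ell)=(k+1,n-k-1)$ and $(f,g)$ is balanced. It suffices to show that $(\tilde f,\tilde g)$ is balanced and has smaller $\mu$.

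Since $g(2)\equiv2\pmod n$, we have $2<b<q\le n$. For $c\not\equiv2\pmod n$, we have $\tilde F_c=s(F_c)$ and $\tilde G_c=s(G_c)$. Thus $\tilde Q_1=\{2,q,n+1\}$ with values $(q,n+1)$, and $\tilde Q_2=\{2,b,n+1\}$ with values $(2,b)$. So $1$ and $2$ exchange types, and $\mu$ decreases.

For $c\in[3,n]$, the set $\tilde Q_c$ and the values $\tilde f(c),\tilde g(c)$ are obtained from $Q_c,f(c),g(c)$ by exchanging $n+1$ and $n+2$. Let $u=g^{-1}(n+1)$ and $v=f^{-1}(n+2)$. Both lie in $[3,n]$, and $u\ne v$ because $f(u)\le g(u)$. The set $Q_c$ contains both $n+1$ and $n+2$ exactly when $u\le c\le v$. So if $u>v$, no index in $[3,n]$ changes type.

Suppose that $u<v$. For $u<c<v$, the value $f(c)=g(c)$ is the third element of $Q_c$, and the type of $c$ is unchanged. At the two ends,
\[
Q_u=\{f(u)<n+1<n+2\},\qquad Q_v=\{n+1<n+2<g(v)\}.
\]
So $u$ was low and $v$ was high, and both become crossing.

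In either case $(\tilde f,\tilde g)$ is admissible, and its counts are $(k+1,n-k-1)$ or $(k,n-k-2)$. It is therefore balanced, which completes the induction.
\end{proof}

\section{The ranks in which positivity implies realizability}\label{sec:ranks}

Theorem \ref{thm:pair} allows any realization of one positroid to be extended, so longer flags can be realized one step at a time. We need the same property for the other kinds of steps.

\begin{lemma}\label{lem:steps}
Let $(M,M')$ be a positively oriented flag matroid of ranks $(r,r')$ on $[n]$.
\begin{enumerate}
\item[(a)] If $r'=r+1$ or $r'=n-1$, then every rational realization of $M$ is contained in a rational realization of $M'$.
\item[(b)] If $r=1$, then every rational realization of $M'$ contains a rational realization of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $r'=r+1$. Add a new first element, as a loop of $M$ and a coloop of $M'$. This gives a positively oriented flag matroid of ranks $(r,r+2)$, whose realizations are the flags $0\oplus V\subset\R\oplus W$ for which $V\subset W$ realizes $(M,M')$. It is balanced by Proposition \ref{prop:adm} and Lemma \ref{lem:count}(c), so Theorem \ref{thm:pair} applies.

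Suppose that $r=1$ and that $W$ is a rational realization of $M'$. A signed cocircuit of $M$ is a covector of $M'$, so it is the sign vector of a point of $W$. The points of $W$ with this sign vector form an open subset of a rational subspace, so one of them is rational. Its span realizes $M$.

Finally, suppose that $r'=n-1$ and that $V$ is a rational realization of $M$. In the same way, a signed circuit of $M'$ is the sign vector of a rational point $x\in V^\perp$. Then $x^\perp$ contains $V$ and realizes $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition is necessary by Theorem \ref{thm:pair}. Conversely, assume that it holds. The case $m=1$ is Theorem \ref{thm:ARW}. Otherwise, choose a rational realization of the first $M_i$ of rank at least two. Extend it upward one term at a time, using Theorem \ref{thm:pair} or Lemma \ref{lem:steps}(a). If $M_1$ has rank one, finish with Lemma \ref{lem:steps}(b).
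\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranks}]
If $K\cap[2,n-2]$ is an interval, the preceding construction uses only Lemma \ref{lem:steps}, so it always succeeds.

Otherwise $K$ has successive elements $r<r'$ with $r\geq2$ and $r+2\le r'\le n-2$. Start with the pair $(M,M')$ of Example \ref{ex:vamos}, and append $n-6$ elements: $r-2$ common coloops, $r'-r-2$ elements that are loops of $M$ and coloops of $M'$, and $n-r'-2$ common loops. This gives a positively oriented flag matroid $(N,N')$ of ranks $(r,r')$ on $[n]$. Its underlying flag matroid is not realizable over any field, because projecting a realization to the first six coordinates would realize that of $(M,M')$.

It remains to supply the other ranks. Let $V\ne0$ be nonnegative, with first non-loop $e$. Then $V\cap\{x_e=0\}$ has Pl\"ucker coordinates $\Delta_{I\cup e}(V)$, so it is a nonnegative subspace of dimension one less. By duality, every proper nonnegative subspace lies in one of dimension one more. So we may descend from a realization of $N$, and separately ascend from a realization of $N'$. The resulting oriented matroids with ranks in $K$ form a positively oriented flag matroid containing $N$ and $N'$.
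\end{proof}

\section{There are infinitely many excluded minors}\label{sec:minors}

A \emph{minor} of an oriented flag matroid is obtained by deleting and contracting the same elements in all of its terms. Realizability passes to minors.

\begin{theorem}\label{thm:minors}
For every $k\ge2$, there is a positively oriented flag matroid of ranks $(k,k+2)$ on $[2k+2]$ that is not realizable, although all of its proper minors are.
\end{theorem}

The case $k=2$ of our construction is close to an example of Wu \cite{Wu}, who found a rank two quotient of a rank four alternating matroid with no uniform oriented matroid of rank three in between.

\begin{lemma}\label{lem:paving}
Let $(M,M')$ be a positively oriented flag matroid of ranks $(k,k+2)$, where $k\geq1$ and $M'$ is uniform. Suppose that the nonbases of $M$ are $z$ cyclic intervals, no two of which have consecutive starting points. Then $(M,M')$ is realizable if and only if $z\le k$.
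\end{lemma}

\begin{proof}
We have $g(a)=a+k+2$ and $J_a=[a,a+k+1]$, so no index is low. We have $I_a=[a,a+k-2]\cup\{a+k\}$ if $a$ starts a nonbasis, and $I_a=[a,a+k-1]$ otherwise. By \eqref{eq:F}, if $a+1$ starts a nonbasis then $f(a)=a+k+1=q_a$, and in all other cases $f(a)=p_a$. Hence $(h,\ell)=(z,0)$, and we apply Theorem \ref{thm:pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minors}]
Let $n=2k+2$, and consider the $k+1$ cyclic intervals of length $k$ that start at odd elements. Any two share at most $k-2$ elements, so they are the nonbases of a sparse paving matroid $M$ of rank $k$. Its polytope is cut out of the hypersimplex by inequalities on cyclic intervals, so $M$ is a positroid by \cite[Proposition 5.7]{ARW16}. Let $M'$ be the uniform positroid of rank $k+2$.

To check that $M$ is a quotient of $M'$, fix $S$ and $T$ in \eqref{eq:inc}. The powers of $-1$ at successive elements of $T\setminus S$ differ unless an element of $S\setminus T$ lies between them. Since $|T\setminus S|=|S\setminus T|+4$, they change sign at least three times, so each sign occurs at least twice. At most one term of \eqref{eq:inc} vanishes, because $S$ lies in at most one nonbasis. So both signs survive. By Lemma \ref{lem:paving}, the pair $(M,M')$ is not realizable.

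Deleting an element $e$ leaves the nonbases that avoid $e$, and there are at most $k$ of them. Contracting $e$, and reorienting $[1,e-1]$ in both terms, gives a positively oriented pair of ranks $(k-1,k+1)$. Its nonbases come from the intervals containing $e$, and there are at most $\lceil k/2\rceil\le k-1$ of them. In both cases the nonbases are cyclic intervals, and the bound on their overlaps rules out consecutive starting points. By Lemma \ref{lem:paving}, both minors are realizable, and hence so are all proper minors.
\end{proof}

For arbitrary ranks, Theorem \ref{thm:main} gives a sufficient condition for realizability: it is enough to be able to insert positroids so as to obtain a positively oriented flag matroid whose ranks jump by at most two, with every jump of two balanced. We do not know whether this condition is necessary.

\begin{question}\label{q:open}
Can every flag positroid be refined to a flag positroid whose successive ranks differ by at most two?
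\end{question}

\end{document}
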